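# Comparison bounds for functions of infinite variance stable sequences with applications to uniform central limit theorems and wavelet-based estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{\xi_n\}$ be a stationary symmetric $\alpha$-stable mixed moving average, $0<\alpha<2$. We bound the centered partial sums of $K(\xi_n)$, uniformly over an arbitrary class of functions $K$, by the Rademacher averages of an i.i.d. sample. The only assumption is that the size of the clusters of extremes belongs to the Lorentz space $L^{2,1}$. It follows that every class which satisfies the uniform central limit theorem for i.i.d. observations satisfies it for $\{\xi_n\}$ as well, together with the invariance principle. No smoothness, entropy, mixing or causality condition is needed. For linear processes the assumption reads $\sum|a_k|^{\alpha/2}<\infty$, and it is also necessary. In general it cannot be weakened, and it is strictly stronger than what a single function requires. As an application, we obtain the asymptotic normality of a large family of wavelet-based estimators for one-sided and double-sided linear fractional stable motion.

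*Keywords:* central limit theorem; clusters of extremes; Donsker classes; empirical processes; linear fractional stable motion; moving averages; stable distributions; wavelets

## 1. Introduction

Consider a stationary symmetric $\alpha$-stable ($S\alpha S$) sequence $\{\xi_n\}_{n\in\mathbb Z}$, $\alpha\in(0,2)$, with marginal law $P$. Since $P$ has infinite variance, inference is usually based on nonlinear functions $K$ of the observations, through the sums

$$S_N(K)=\sum_{n=1}^N\big(K(\xi_n)-EK(\xi_n)\big).\tag{1.1}$$

The central limit theorem (CLT) for (1.1) was proved for bounded functions of causal moving averages by Hsing [10] and Pipiras and Taqqu [16], and for some unbounded functions by Wu [27]. Pipiras, Taqqu and Abry [17] bounded $\operatorname{Cov}(K(\xi_0),K(\xi_n))$ and deduced the CLT for powers, logarithms and similar functions when $\alpha>1$. Further classes of functions, other noises and rates of convergence are treated in [1, 2]. Recently, Stojanovic and Samorodnitsky [24] obtained an invariance principle for $K(x)=|x|^p$ and mixed moving averages. Under long memory the limits need not be Gaussian (Surgailis [25]).

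These results concern one function at a time. Quantiles, $M$-estimators and goodness-of-fit tests require convergence that is uniform over a class $\mathcal F$. A class for which the uniform CLT holds with i.i.d. observations is called $P$-Donsker, and such classes are well understood [14, 26]. The uniform CLTs for dependent data that we know of impose entropy or regularity conditions on $\mathcal F$, together with mixing or coupling conditions on the sequence [7, 8, 15, 28].

We ask here when the i.i.d. theory carries over as a whole: for which stable sequences does every $P$-Donsker class satisfy the uniform CLT? In the language of Samorodnitsky [22], these sequences have short memory with respect to all Donsker classes at once.

The answer involves the clusters of extremes. We show that the i.i.d. theory carries over if

$$\sum_{k\ge1}\mathbb P(\text{a cluster has at least }k\text{ members})^{1/2}<\infty.\tag{1.2}$$

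For $\xi_n=\sum_k a_k\varepsilon_{n-k}$, condition (1.2) means $\sum|a_k|^{\alpha/2}<\infty$, and it is necessary. For general kernels, it is necessary and sufficient for the property to hold for the given kernel and all smaller ones. The first of the two summability conditions in Theorem 6.1 of [17] implies (1.2). Thus that theorem holds without its second condition, without causality, for all $\alpha\in(0,2)$ and all square-integrable $K$, and uniformly over any Donsker class.

The proof rests on a bound that takes the place of a covariance inequality in infinite dimensions. Given its Poisson jumps, the sequence is Gaussian. We sort the times $n$ according to the jump that dominates $\xi_n$, and thin them at random until an independent Gaussian component can be split off. This component smooths $K$. The smoothed sums are then reduced to independent sums by vector-valued Poincaré inequalities.

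Section 2 states the results. Section 3 studies the dominating jumps, and Section 4 proves the bound. Some general lemmas are collected in Section 5. Section 6 proves the uniform CLT and its converse, and Section 7 turns to wavelet-based estimation.

## 2. Results on comparison bounds

We consider mixed moving averages

$$\xi_n=\int_{W\times\mathbb Z}f(w,n-j)\,M(dw,dj),\qquad \sum_{n\in\mathbb Z}\int_W|f(w,n)|^\alpha\mu(dw)=1.\tag{2.1}$$

Here $(W,\mu)$ is a $\sigma$-finite standard Borel space, and $M$ is an $S\alpha S$ random measure whose control measure is the product of $\mu$ and counting measure [23]. The normalization only fixes the scale. Theorem 2.3 will show that no other stationary $S\alpha S$ sequence has the property we are after.

**Example 2.1.** If $W$ is a single point, (2.1) is a linear process $\xi_n=\sum_k a_k\varepsilon_{n-k}$ with i.i.d. $S\alpha S$ innovations.

**Example 2.2.** The moving average $\xi_n=\int_{\mathbb R}a(n-x)M(dx)$ corresponds to $W=[0,1)$ and $f(w,n)=a(n-w)$.

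**Definition 2.1.** Let $f_1^*(w)\ge f_2^*(w)\ge\cdots$ be the decreasing rearrangement of $\{|f(w,n)|\}_{n\in\mathbb Z}$. Set

$$q_k=\int_W (f_k^*)^\alpha\,d\mu,\qquad \Gamma=\sum_{k\ge1}\sqrt{q_k},\qquad [\xi_0,\xi_n]_2=\sum_{j\in\mathbb Z}\int_W|f(w,j)f(w,j+n)|^{\alpha/2}\mu(dw).$$

The last quantity is the measure of dependence introduced in [17]. Note that $\sum_kq_k=1$. To interpret $q_k$, let $\bar m(dx)=\frac\alpha2|x|^{-1-\alpha}dx$ and $\bar\nu=\bar m\otimes\mu$. Let

$$\mathcal C(x,w)=\#\{n:|xf(w,n)|\ge1\}$$

be the number of exceedances produced by one jump. Then $\bar\nu(\mathcal C\ge k)=q_k$, so $q_k/q_1$ is the probability in (1.2). Equivalently, $\Gamma=\|\mathcal C\|_{2,1}$, where $\|g\|_{2,1}=\int_0^\infty\bar\nu(|g|>r)^{1/2}dr$ is the Lorentz norm.

**Assumption (C1).** $\Gamma<\infty$.

**Assumption (C2).** $\sum_{n}[\xi_0,\xi_n]_2<\infty$.

The triangle inequalities in $L^2(\mu)$ and in $L^{2,1}(\bar\nu)$ give

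$$\sum_{n\in\mathbb Z}[\xi_0,\xi_n]_2=\int_W\Big(\sum_n|f(w,n)|^{\alpha/2}\Big)^2\mu(dw)\le\Gamma^2,\qquad \Gamma\le\sum_{n\in\mathbb Z}\Big(\int_W|f(w,n)|^\alpha\mu(dw)\Big)^{1/2}.\tag{2.2}$$

Hence (C1) implies (C2), and in Example 2.1 both are equivalent to $\sum|a_k|^{\alpha/2}<\infty$. In Example 2.2, the last sum in (2.2) is the one in the first condition of [17], (6.1).

Let $\xi_i^*$ be i.i.d. with law $P$, and let $\epsilon_i$ be independent random signs. For a countable class $\mathcal F\subset L^1(P)$, write $\|\cdot\|_{\mathcal F}$ for the supremum of the absolute value over $K\in\mathcal F$, and set

$$\mathcal R_n(\mathcal F)=E\Big\|\sum_{i=1}^n\epsilon_iK(\xi_i^*)\Big\|_{\mathcal F},\qquad \Lambda(\mathcal F)=\sup_{n\ge1}\frac{\mathcal R_n(\mathcal F)}{\sqrt n}.$$

**Theorem 2.1.** *Suppose* (C1). *There are a constant $C=C(\alpha,\Gamma)$ and a measure $\mathfrak m$ on $(0,\infty)$, depending only on $\alpha$ and $\{q_k\}$, with $\int c\,\mathfrak m(dc)\le C$, such that the following holds. Let $\mathcal F\subset L^1(P)$ be countable. Let $\omega$ be concave and nondecreasing, with $\omega(0)=0$ and $\mathcal R_n(\mathcal F)\le\omega(\sqrt n)$ for all $n$. Then, for all $N$,*

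$$E\max_{n\le N}\|S_n\|_{\mathcal F}\le\int_0^\infty\omega(c\sqrt N)\,\mathfrak m(dc).\tag{2.3}$$

*In particular, if $\Lambda(\mathcal F)<\infty$, then*

$$E\max_{n\le N}\|S_n\|_{\mathcal F}\le C\sqrt N\,\Lambda(\mathcal F),\qquad \limsup_{N\to\infty}\frac{E\max_{n\le N}\|S_n\|_{\mathcal F}}{\sqrt N}\le C\limsup_{n\to\infty}\frac{\mathcal R_n(\mathcal F)}{\sqrt n}.\tag{2.4}$$

To avoid questions of measurability, we call $\mathcal F\subset L^2(P)$ *separable* if every member is the limit, pointwise and in $L^2(P)$, of a sequence from a fixed countable subclass.

**Theorem 2.2.** *Suppose* (C1), *and let $\mathcal F$ be a separable $P$-Donsker class. Then $N^{-1/2}S_{\lfloor Nt\rfloor}(K)$ converges weakly in $\ell^\infty([0,1]\times\mathcal F)$ to a tight centered Gaussian process $\mathbb G$ with*

$$E\,\mathbb G(s,K)\mathbb G(t,L)=\min(s,t)\sum_{n\in\mathbb Z}\operatorname{Cov}(K(\xi_0),L(\xi_n)).$$

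*The series converges absolutely. The paths of $\mathbb G$ are uniformly continuous for the semimetric $|s-t|+\operatorname{Var}_P(K-L)^{1/2}$.*

For the converse we need only a weak consequence of this conclusion:

**(T)** *For every countable $P$-Donsker class $\mathcal F$, the sequence $N^{-1/2}\|S_N\|_{\mathcal F}$ is tight.*

**Theorem 2.3.** *Let $\{\xi_n\}$ be any stationary $S\alpha S$ sequence with scale one that satisfies* (T).

(i) *The sequence is a mixed moving average* (2.1), *and* (C2) *holds.*

(ii) *If the nonzero values of $|f|$ lie in $\{c2^j:j\in\mathbb Z\}$ for some $c>0$, then* (C1) *holds.*

**Corollary 2.1.** (a) *A linear process satisfies the uniform CLT over every separable $P$-Donsker class if and only if $\sum|a_k|^{\alpha/2}<\infty$.*

(b) *A kernel $f$ satisfies* (C1) *if and only if, for every nonzero kernel $g$ with $|g|\le|f|$, the corresponding sequence satisfies the uniform CLT over every separable Donsker class of its marginal law.*

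Part (a) is immediate. In (b), condition (C1) passes to smaller kernels. For the other direction, round $|f|$ down to powers of $2$ and apply Theorem 2.3(ii).

**Example 2.3.** Let $W=\{1,2,\dots\}$, $f(w,n)=1_{\{1\le n\le w\}}$ and $\mu(w\ge k)=c\,(k\log(k+1))^{-2}$. Then $q_k=\mu(w\ge k)$, so (C1) fails, while $\sum_n[\xi_0,\xi_n]_2=\int w^2d\mu<\infty$. Every $K\in L^2(P)$ satisfies the CLT, by Proposition 6.1 below. Yet the uniform CLT fails for some Donsker class. A gap of the same kind, between $L^2$ and $L^{2,1}$, was found by Ledoux and Talagrand [13] for independent multipliers in Banach spaces.

**Remark 2.1.** Condition (C1) does not imply strong mixing. In Example 2.1, let the transfer function be smooth and vanish on an arc. Then (C1) holds. By Runge's theorem, there are polynomials equal to $1$ at the origin that tend to zero uniformly near the support of the transfer function. Hence $\xi_0$ is a limit in probability of linear combinations of its past, and the sequence is deterministic.

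**Remark 2.2.** For a single general kernel, the exact condition for (T) lies between (C1) and (C2), and we do not determine it. We also do not treat functions of several consecutive observations.

## 3. Leading jumps

In Sections 3 and 4 we assume (C1), and $C$ denotes constants that depend only on $\alpha$ and $\Gamma$.

Let $m(dy)=\alpha y^{-1-\alpha}dy$ on $(0,\infty)$. Let $\Pi$ be a Poisson process on $(0,\infty)\times W\times\mathbb Z$ whose intensity $\nu$ is the product of $m$, $\mu$ and counting measure. We regard a point $z=(x,w,j)$ as the sequence $z(n)=xf(w,n-j)$ and call it a *jump*. Attach i.i.d. $N(0,1)$ marks $G_z$ to the jumps.

Comparing characteristic functions gives the familiar conditionally Gaussian representation

$$\xi_n=\sum_{z\in\Pi}G_z\,z(n),\qquad V_n:=\operatorname{Var}(\xi_n\mid\Pi)=\sum_{z\in\Pi}z(n)^2.\tag{3.1}$$

It holds up to a factor depending only on $\alpha$, which we absorb into $K$. The positive $\alpha/2$-stable variable $V_n$ has negative moments of all orders.

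For each $w$, order the times $n$ with $f(w,n)\ne0$ by decreasing $|f(w,n)|$, breaking ties by the order of $\mathbb Z$. We say that $n$ has *rank $k$* in $z=(x,w,j)$ if $n-j$ comes $k$th in this order. A jump has at most one time of each rank. By the scaling of $m$,

$$\nu\{z:\ n\text{ has rank }k\text{ in }z,\ |z(n)|\in dy\}=q_k\,m(dy).\tag{3.2}$$

**Definition 3.1.** The *leader* $z_n$ of time $n$ is the a.s. unique jump that maximizes $|z(n)|$. Let $U_n=|z_n(n)|$, and let $k_n$ be the rank of $n$ in $z_n$. Fix $\beta=1+\alpha/2\in(\alpha,2)$ and put

$$u_n(z)=\frac{|z(n)|}{U_n},\qquad \Theta(z)=\sum_{j\in\mathbb Z}\min(1,|z(j)|).$$

Let $\sum'$ denote summation over $\Pi\setminus\{z_n\}$, and $\sum'_i$ summation over those of these jumps in which $n$ has rank $i$. Set

$$\tau_n={\sum}'\min\big(1,u_n(z)\Theta(z)\big),\qquad T_{n,i}={\sum}'_i\,u_n(z)^\beta,\qquad T_n=\sum_{i\ge1}T_{n,i},$$

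$$H_n=2+U_n^{-1}+\tau_n+T_n,\qquad L_n=\lceil\max(U_n^{-1},\tau_n)\rceil.$$

Observe that $L_n\le H_n$ and $V_n/U_n^2\le1+T_n\le H_n$. The next lemma says that the other jumps matter little when the leader is large.

**Lemma 3.1.** *Let $\Phi_n=(U_n^\alpha+U_n^{-1})H_n^{11}1_{\{k_n=k\}}$. Then*

$$E[\Phi_nT_{n,i}]\le Cq_kq_i,\qquad E\big[\Phi_n(\tau_n+1_{\{U_n<1\}})\big]\le Cq_k.$$

**Proof.** By (3.2), $k_n$ and $U_n$ are independent, with $\mathbb P(k_n=k)=q_k$ and $\mathbb P(U_n\le t)=e^{-t^{-\alpha}}$. Given the leader, with $U_n=t$, the other jumps form a Poisson process with intensity $\nu$ restricted to $\{|z(n)|<t\}$. Thus $T_{n,i}$ has conditional mean $Cq_it^{-\alpha}$. The conditional mean of $\tau_n$ is at most

$$\sum_{k',k''}\iint\min(1,xf_{k'}^*/t)\min(1,xf_{k''}^*)\,m(dx)\,d\mu\le C\sum_{k',k''}\sqrt{q_{k'}t^{-\alpha}}\sqrt{q_{k''}}=C\Gamma^2t^{-\alpha/2},$$

by the Cauchy–Schwarz inequality.

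A Poisson sum with terms in $[0,1]$ and mean $a$ has $p$th moment at most $C_p(1+a)^p$. Hence the conditional expectation of $(H_n+2)^{11}$ is at most $C(1+1/t)^{22}$. Adding one jump with $|z(n)|<t$ increases $H_n$ by at most $2$. The Mecke formula therefore bounds the conditional expectations of $H_n^{11}T_{n,i}$ and $H_n^{11}\tau_n$ by

$$Cq_it^{-\alpha}(1+1/t)^{22}\qquad\text{and}\qquad Ct^{-\alpha/2}(1+1/t)^{22},$$

respectively. Now integrate over $t$, using that $EU_n^p<\infty$ for all $p<\alpha$. □

We partition $\{1,\dots,N\}$ into the sets

$$A_{k,\ell}=\{1\le n\le N:\ k_n=k,\ L_n=\ell\},\qquad k,\ell\ge1.$$

Distinct times in $A_{k,\ell}$ have distinct leaders, because a jump has only one time of rank $k$. The next lemma uses random selection in the manner of Bourgain and Tzafriri [4].

**Lemma 3.2.** *Given $\Pi$, one can choose a random set $A''\subset A_{k,\ell}$, independently of the marks, with the following properties.*

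(a) *$p_n:=\mathbb P(n\in A''\mid\Pi)\ge1/(16\ell^2)$ for every $n\in A_{k,\ell}$.*

(b) *Given $\Pi$ and $A''$, the covariance matrix of $(\xi_n/U_n)_{n\in A''}$ is at least $\frac14I$.*

**Proof.** Form $A'$ by keeping each element of $A_{k,\ell}$ independently with probability $\delta=1/(8\ell^2)$. Let

$$\Delta_n=\sum_{n'\in A'\setminus\{n\}}\min\big(1,u_n(z_{n'})\Theta(z_{n'})\big),\qquad A''=\{n\in A':\Delta_n\le1/(4\ell)\}.$$

Given $\Pi$, the variable $\Delta_n$ is independent of the event $\{n\in A'\}$ and has mean at most $\delta\tau_n\le\delta\ell$. Markov's inequality gives $p_n\ge\delta/2$, which is (a).

Define a matrix on $A''\times A''$ by $B_{nn'}=z_{n'}(n)/U_n$ for $n\ne n'$, and $B_{nn}=0$. Since $U_n\ge1/\ell$, we have $|B_{nn'}|\le\ell\min(1,|z_{n'}(n)|)$. So the absolute sum of column $n'$ is at most $\ell\Theta(z_{n'})$.

For $n\in A''$, every term of $\Delta_n$ is less than $1$. The absolute sum of row $n$ of $BB^{\mathsf T}$ is therefore at most

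$$\ell\sum_{n'\in A''\setminus\{n\}}u_n(z_{n'})\Theta(z_{n'})\le\ell\Delta_n\le\tfrac14.$$

Hence the operator norm of $B$ is at most $1/2$.

By (3.1), $(\xi_n/U_n)_{n\in A''}$ is the sum of $(D+B)(G_{z_n})_{n\in A''}$ and an independent Gaussian vector, where $D$ is a diagonal matrix of signs. All singular values of $D+B$ are at least $1/2$, and (b) follows. □

It remains to compare the conditional laws of the $\xi_n$ with $P$. For a measure $\rho$ on $\mathbb R$, let $\|\rho\|_P=\inf\{s:\rho\le sP\}$. Let $\pi_t$ be the probability measure with density $\frac3{2t}(1+|x|/t)^{-4}$. For $A\subset\{1,\dots,N\}$ and $y\in\mathbb R^A$, put

$$\Psi_A(y)=\Big\|\sum_{n\in A}(1+|y_n|/U_n)^4\,\pi_{U_n}\Big\|_P^{1/2}.$$

This increases with $A$. It is convex in $y$, because $\Psi_A^{1/2}$ is a supremum of weighted $\ell^4$ norms of nonnegative convex functions.

Let $G'_z$ be an independent copy of the marks. Define

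$$\theta_{n,0}=1+|G'_{z_n}|,\qquad \theta_{n,i}=U_n^{-1}\Big|{\sum}'_i\,G'_zz(n)\Big|\quad(i\ge1),\qquad A_{k,\ell}^{i,r}=\{n\in A_{k,\ell}:\theta_{n,i}>r\}.$$

Put $q_0=1$ and $\psi(r)=\min(r^{-\beta/2},r^{-2})$. Since $\beta<2$, the function $\psi$ is integrable on $(0,\infty)$.

**Lemma 3.3.** *For $k,\ell\ge1$, $i\ge0$ and $r>0$,*

$$E\,\Psi_{A_{k,\ell}^{i,r}}(\xi)\le C\sqrt{Nq_kq_i}\;\ell^{-4}\psi(r).$$

**Proof.** Write $A=A^{i,r}_{k,\ell}$ and $\zeta_n=(1+|\xi_n|/U_n)^4$. By (5.1) below,

$$\Psi_A(\xi)^2\le C\sum_{n\in A}\zeta_n(U_n^\alpha+U_n^{-1}).\tag{3.23}$$

Given $\Pi$, the variable $\zeta_n$ is independent of $\theta_{n,i}$ and has mean at most $CH_n^2$. Also, $1_{\{L_n=\ell\}}\le(H_n/\ell)^8$.

*Case 1: $i\ge1$.* Given $\Pi$, $\theta_{n,i}$ is the modulus of a centered normal variable with variance $\sigma^2=\sum'_iu_n(z)^2$. We have $\sigma^\beta\le T_{n,i}$ and $\sigma^4\le H_nT_{n,i}$. Hence

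$$\mathbb P(\theta_{n,i}>r\mid\Pi)\le C\psi(r)^2H_nT_{n,i}.$$

By (3.23) and Lemma 3.1, $E\Psi_A(\xi)^2\le CNq_kq_i\ell^{-8}\psi(r)^2$.

*Case 2: $i=0$ and $\ell\ge2$.* Now $\mathbb P(\theta_{n,0}>r\mid\Pi)\le C\psi(r)^2$, and $L_n\ge2$ implies $\tau_n+1_{\{U_n<1\}}\ge1$. The second bound in Lemma 3.1 gives the result.

*Case 3: $i=0$ and $\ell=1$.* Here (3.23) is too crude. Write

$$\zeta_n\le8(1+|G_{z_n}|)^4+8\Big(U_n^{-1}{\sum}'G_zz(n)\Big)^4.$$

The last term has conditional mean at most $CH_nT_n$. By (5.1) and the first bound in Lemma 3.1, summed over $i$, its contribution to $\Psi_A(\xi)^2$ has mean at most $CNq_k\psi(r)^2$.

For the first term, consider all jumps $z$ whose time of rank $k$ lies in $\{1,\dots,N\}$, and let $y_z$ be the modulus of $z$ at that time. By (3.2), the $y_z$ form a Poisson process with intensity $Nq_km$. They carry the i.i.d. marks

$$\chi_z=(1+|G_z|)^41_{\{1+|G'_z|>r\}},\qquad E\chi_z\le C\psi(r)^2.$$

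Since $U_n\ge1$ on $A_{k,1}$, it suffices to bound $\|\sum_{y_z\ge1}\chi_z\pi_{y_z}\|_P$.

The process $J(u)=\sum_z\chi_z1_{\{y_z^{-\alpha}\le u\}}$ is compound Poisson. So $J(u)/u$ is a reverse martingale with mean $a=Nq_kE\chi_z$. By Doob's inequality, $J^*=\sup_{u>0}J(u)/u$ satisfies $\mathbb P(J^*>x)\le a/x$, and hence $E\sqrt{J^*}\le2\sqrt a$.

The points with $y_z\in[2^j,2^{j+1})$ have total mark at most $2^{-j\alpha}J^*$. Moreover, $\pi_y\le2\pi_{y'}$ whenever $y\le y'\le2y$. Therefore

$$\sum_{y_z\ge1}\chi_z\pi_{y_z}\le2J^*\sum_{j\ge0}2^{-j\alpha}\pi_{2^{j+1}}\le CJ^*\int_2^\infty\pi_y\,m(dy)\le CJ^*P,$$

by (5.1). Taking square roots and expectations completes the proof. □

## 4. Proof of the comparison bound

By monotone convergence, we may suppose that $\mathcal F$ is finite. We then regard $\mathcal F$ as one function $K$ with values in a finite-dimensional normed space $\mathbb B$. We may also suppose that $K$ is bounded. Indeed, by the contraction principle, $K1_{\{\|K\|\le T\}}$ has smaller Rademacher averages than $K$, and it tends to $K$ in $L^1(P)$.

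For $b\in\mathbb B$, let $be_n\in\mathbb B^N$ have $b$ in position $n$ and zeros elsewhere. Equip $\mathbb B^N$ with the norm

$$\Big|\!\Big|\!\Big|\sum_nb_ne_n\Big|\!\Big|\!\Big|=\max_{t\le N}\Big\|\sum_{n\le t}b_n\Big\|.$$

Let $\gamma_{y,v}$ be the normal law with mean $y$ and variance $v$, and let $\widetilde K(v)=\int K\,d\gamma_{0,v}$. Then $E[K(\xi_n)\mid\Pi]=\widetilde K(V_n)$. The two lemmas below treat $K(\xi_n)-\widetilde K(V_n)$ and $\widetilde K(V_n)-E\widetilde K(V_n)$ separately.

**Lemma 4.1.** *For $k,\ell\ge1$,*

$$E\Big|\!\Big|\!\Big|\sum_{n\in A_{k,\ell}}\big(K(\xi_n)-\widetilde K(V_n)\big)e_n\Big|\!\Big|\!\Big|\le C\ell^2\sum_{i\ge0}\int_0^\infty\omega\big(C\sqrt{Nq_kq_i}\,\ell^{-4}\psi(r)\big)\,dr.$$

**Proof.** Take $A''$ from Lemma 3.2, and set $a_n=1/(16\ell^2p_n)\le1$. The sum on the left is $16\ell^2$ times the average, over the choice of $A''$, of

$$\sum_{n\in A''}a_n\big(K(\xi_n)-\widetilde K(V_n)\big)e_n.\tag{4.1}$$

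By Jensen's inequality it suffices to bound (4.1). Condition on $\Pi$ and $A''$. By Lemma 3.2(b), we can write

$$\xi_n=Y_n+\tfrac12U_nZ_n,\qquad n\in A'',$$

where the $Z_n$ are i.i.d. $N(0,1)$ and $Y$ is an independent centered Gaussian vector. Let $h_n(y)=\int K\,d\gamma_{y,U_n^2/4}$. Then (4.1) equals $\Sigma_1+\Sigma_2$, where

$$\Sigma_1=\sum_{n\in A''}a_n\big(K(\xi_n)-h_n(Y_n)\big)e_n,\qquad \Sigma_2=\sum_{n\in A''}a_n\big(h_n(Y_n)-Eh_n(Y_n)\big)e_n.$$

*Bounding $\Sigma_1$.* Given $Y$, the terms are independent and centered. Symmetrization, Lemma 5.2 and (5.2) give

$$E|\!|\!|\Sigma_1|\!|\!|\le CE\,\omega\big(C\Psi_{A''}(Y)\big)\le C\int_0^1E\,\omega\big(C\Psi_{A''\cap A^{0,r}_{k,\ell}}(Y)\big)\,dr.$$

The second step holds because $\theta_{n,0}\ge1$.

*Bounding $\Sigma_2$.* We use the Maurey–Pisier inequality [18, Theorem 2.2]. It states that

$$E\|h(Y)-Eh(Y)\|\le\tfrac\pi2E\|Dh(Y)Y'\|$$

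for a centered Gaussian vector $Y$, an independent copy $Y'$, and a smooth function $h$ with bounded derivative and values in any normed space. By Jensen's inequality, adding an independent centered vector to $Y'$ can only increase the right side. We may thus replace $Y'_n$ by $\xi'_n=\sum_zG'_zz(n)$. Decompose

$$\xi_n'=\sum_{i\ge0}\xi'_{n,i},\qquad \xi'_{n,0}=G'_{z_n}z_n(n),\qquad \xi'_{n,i}={\sum}'_i\,G'_zz(n)\quad(i\ge1).$$

For each fixed $i$, the variables $\xi'_{n,i}$, $n\in A''$, involve disjoint sets of marks. They are therefore independent and symmetric, and $|\xi'_{n,i}|\le U_n\theta_{n,i}$.

By (5.2), $U_nh_n'(Y_n)=C\int Kg_n\,d\gamma_{Y_n,U_n^2}$ with $|g_n|\le1$. Apply Lemma 5.2 for each $i$, conditionally on $Y$ and the moduli $|\xi'_{n,i}|$, and use (5.2) again. This gives

$$E|\!|\!|\Sigma_2|\!|\!|\le C\sum_{i\ge0}\int_0^\infty E\,\omega\big(C\Psi_{A''\cap A^{i,r}_{k,\ell}}(Y)\big)\,dr.$$

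Finally, remove the conditioning and move the expectation inside the concave function $\omega$. The marks $G'$ are independent of $(Y,Z)$, and $\Psi_A$ is convex and increasing in $A$. Hence

$$E\,\Psi_{A''\cap A^{i,r}_{k,\ell}}(Y)\le E\,\Psi_{A''\cap A^{i,r}_{k,\ell}}(\xi)\le E\,\Psi_{A^{i,r}_{k,\ell}}(\xi).$$

Lemma 3.3 completes the proof. □

**Lemma 4.2.** *Let $F=\sum_{n=1}^N\widetilde K(V_n)e_n$. Then*

$$E|\!|\!|F-EF|\!|\!|\le C\sum_{k\ge1}\int_0^1\!\!\int_0^1\omega\big(C\sqrt{Nsq_k}\;r^{-\alpha/4}\big)\,dr\,\frac{ds}s.$$

**Proof.** Adding a jump $z$ to $\Pi$ changes $F$ by

$$D_zF=\sum_{n=1}^N b(V_n,|z(n)|)\,e_n,\qquad b(v,y)=\widetilde K(v+y^2)-\widetilde K(v).$$

By (5.3), $b(v,y)=C\min(1,y^2/v)\int Kg\,d\varrho_{v,y}$, where $|g|\le1$ and $\varrho_{v,y}=\frac12(\pi_{\sqrt v}+\pi_{y\vee\sqrt v})$. Since $K$ is bounded and $EV_n^{-\alpha/2}<\infty$, it follows that $E\int|\!|\!|D_zF|\!|\!|^2\nu(dz)<\infty$. So Lemma 5.3 applies.

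Split $D_zF$ according to the rank $k$ of $n$ in $z$. By (3.2), given $\Pi$, the $k$th part of the sum in Lemma 5.3 has the form $\sum\epsilon\,b(V_n,y)e_n$. Here the points $(n,y)$ form a Poisson process with intensity $sq_km$ on each of $N$ copies of $(0,\infty)$. For $0<r<1$, (5.1) gives

$$\Big\|\int_{y^2>rv}\varrho_{v,y}\,m(dy)\Big\|_P\le(rv)^{-\alpha/2}\|\pi_{\sqrt v}\|_P+\Big\|\int_{\sqrt v}^\infty\pi_y\,m(dy)\Big\|_P\le Cr^{-\alpha/2}\big(1+v^{-(1+\alpha)/2}\big).$$

Apply Lemma 5.2 with the multipliers $\min(1,y^2/V_n)$. Then average over $\Pi$, using the concavity of $\omega$ and $EV_n^{-(1+\alpha)/2}<\infty$. □

**Proof of Theorem 2.1.** Sum Lemma 4.1 over $k$ and $\ell$, and add Lemma 4.2. The result has the form (2.3), with a measure $\mathfrak m$ that does not depend on $N$, $K$ or $\omega$. Its first moment is at most

$$C\sum_{k,\ell\ge1}\sum_{i\ge0}\sqrt{q_kq_i}\,\ell^{-2}\int_0^\infty\psi(r)\,dr+C\sum_{k\ge1}\sqrt{q_k}\int_0^1\!\!\int_0^1s^{-1/2}r^{-\alpha/4}\,dr\,ds\le C\,\Gamma(1+\Gamma).$$

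The first bound in (2.4) follows with $\omega(t)=\Lambda(\mathcal F)t$. For the second, let $\delta>\limsup_n\mathcal R_n(\mathcal F)/\sqrt n$. Then $\omega(t)=\min(\Lambda(\mathcal F)t,\ \delta t+a)$ is admissible for large $a$. Divide (2.3) by $\sqrt N$ and use dominated convergence. □

## 5. Auxiliary results

In the first lemma, a signed measure is identified with its density.

**Lemma 5.1.** *The following bounds hold, with constants depending only on $\alpha$:*

$$\|\pi_t\|_P\le C(t^\alpha+t^{-1}),\qquad \Big\|\int_t^\infty\pi_y\,m(dy)\Big\|_P\le C(1+t^{-1-\alpha}),\tag{5.1}$$

$$\gamma_{y,t^2/4}+t\,|\partial_y\gamma_{y,t^2/4}|\le C\gamma_{y,t^2}\le C'(1+|y|/t)^4\pi_t,\tag{5.2}$$

$$|\gamma_{0,v+y^2}-\gamma_{0,v}|\le C\min(1,y^2/v)\big(\pi_{\sqrt v}+\pi_{y\vee\sqrt v}\big),\qquad y>0.\tag{5.3}$$

**Proof.** The density of $P$ is bounded above and below by multiples of $(1+|x|)^{-1-\alpha}$. The first bound in (5.1) follows from $1+|x|\le\max(1,t)(1+|x|/t)$. The second follows from

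$$\int_t^\infty y^{-2-\alpha}(1+|x|/y)^{-4}dy\le C\min(t^{-1-\alpha},|x|^{-1-\alpha}).$$

For (5.2), use the Gaussian decay and $1+|x|/t\le(1+|x-y|/t)(1+|y|/t)$. For (5.3), differentiate in the variance when $y^2\le v$, and bound the two terms separately when $y^2>v$. □

The next lemma combines standard tools for sums of independent symmetric vectors [14, 26]. The function $K$ and the majorant $\omega$ are as in Section 4.

**Lemma 5.2.** *Let $\iota$ range over a fixed finite set, or over the points of a Poisson process. Suppose that each $\iota$ carries a time $n_\iota\le N$, a number $\theta_\iota\ge0$ and a probability measure $\varrho_\iota$. Let $b_\iota$ be either $K(x_\iota)$, with $x_\iota$ drawn independently from $\varrho_\iota$, or $\int Kg_\iota\,d\varrho_\iota$, with $|g_\iota|\le1$. Put $\rho_r=E\sum_\iota1_{\{\theta_\iota>r\}}\varrho_\iota$. Then, with independent signs $\epsilon_\iota$,*

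$$E\Big|\!\Big|\!\Big|\sum_\iota\epsilon_\iota\theta_\iota b_\iota e_{n_\iota}\Big|\!\Big|\!\Big|\le4\int_0^\infty\omega\big(\|\rho_r\|_P^{1/2}\big)\,dr.$$

*An infinite sum is understood as the limit in probability of the sums over $\{\theta_\iota>r_0\}$, as $r_0\to0$.*

**Proof.** By Fatou's lemma it is enough to treat finite sums. Lévy's inequality removes the maximum over times, at the cost of a factor $2$. Jensen's inequality and the contraction principle reduce the second choice of $b_\iota$ to the first. Since $\theta_\iota=\int_0^\infty1_{\{\theta_\iota>r\}}dr$, it suffices to show that

$$E\Big\|\sum_{\theta_\iota>r}\epsilon_\iota K(x_\iota)\Big\|\le2\,\omega\big(\|\rho_r\|_P^{1/2}\big).$$

If the index set is fixed, replace each term by a Poisson(1) number of independent copies. At least one copy is present with probability $1-e^{-1}$. By Jensen's inequality, the original expectation is thus at most $(1-e^{-1})^{-1}<2$ times the new one.

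In both cases we now have a signed sum over a Poisson process with intensity $\rho_r\le sP$, where $s=\|\rho_r\|_P$. Adding an independent signed sum raises the intensity to $sP$ and does not decrease the expected norm. If $\mathcal N$ is Poisson with mean $s$, the result is $E\mathcal R_{\mathcal N}\le E\omega(\sqrt{\mathcal N})\le\omega(\sqrt s)$. □

The following inequality is a Poisson version of an inequality of Ivanisvili, van Handel and Volberg [11] on the discrete cube. For products of Poisson distributions, see Gordin [9].

**Lemma 5.3.** *Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\nu$. Let $F$ be a bounded function of $\Pi$ with values in a finite-dimensional normed space, and put $D_zF(\Pi)=F(\Pi+\delta_z)-F(\Pi)$. Suppose that $E\int\|D_zF\|^2\nu(dz)<\infty$. If $\Pi'_s$ is an independent Poisson process with intensity $s\nu$, then*

$$E\|F-EF\|\le2\int_0^1E\Big\|\sum_{z\in\Pi'_s}\epsilon_zD_zF(\Pi)\Big\|\,\frac{ds}s.$$

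**Proof.** The left side is the supremum of $E\langle u,F-EF\rangle$ over functions $u$ with values in the dual unit ball that depend only on the restriction of $\Pi$ to a set of finite measure.

Let $\Pi^1,\Pi^2,\Pi^3$ be independent Poisson processes with intensities $(1-s)\nu$, $s\nu$ and $s\nu$. The covariance identity [12, Theorem 20.2] states that

$$E\langle u,F-EF\rangle=\int_0^1E\int\big\langle D_zu(\Pi^1+\Pi^2),\,D_zF(\Pi^1+\Pi^3)\big\rangle\,\nu(dz)\,ds.$$

By the Mecke formula for $\Pi^2$, the integrand in $s$ equals

$$\frac1s\,E\Big\langle u(\Pi^1+\Pi^2),\int D_zF(\Pi^1+\Pi^3)\,(\Pi^2-s\nu)(dz)\Big\rangle.$$

Bound this by $1/s$ times the expected norm of the compensated integral, and symmetrize $\Pi^2$. Since $\Pi^1+\Pi^3$ has the law of $\Pi$ and is independent of $\Pi^2$, the lemma follows. □

The last lemma is a special case of results of Chang and Chen [5].

**Lemma 5.4.** *For $K,L\in L^2(P)$,*

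$$|\operatorname{Cov}(K(\xi_0),L(\xi_n))|\le[\xi_0,\xi_n]_2\,\|K\|_{L^2(P)}\|L\|_{L^2(P)}.$$

**Proof.** Consider a planar Lévy process without Gaussian part and with Lévy measure $\rho$. By [5, Theorem 1.2], the maximal correlation between its two coordinate processes is the norm of the bilinear form $\int\varphi(x)\chi(y)\,d\rho$. The form is taken on functions that vanish at $0$, with the $L^2$ norms of the marginals of $\rho$.

For $(\xi_0,\xi_n)$, the measure $\rho$ is a constant multiple of the image of $\bar\nu\otimes\text{counting}$ under $(x,w,j)\mapsto(xf(w,j),xf(w,j+n))$. By the Cauchy–Schwarz inequality,

$$\int|\varphi(xa)\chi(xb)|\,\bar m(dx)\le|ab|^{\alpha/2}\|\varphi\|_{L^2(\bar m)}\|\chi\|_{L^2(\bar m)}.$$

Integrating over $(w,j)$ shows that the norm is at most $[\xi_0,\xi_n]_2$. □

## 6. Application to central limit theorems

We begin with finitely many functions. For $K(x)=|x|^p$, the convergence of finite-dimensional distributions under (C2) is due to [24].

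**Proposition 6.1.** *Consider finitely many sequences of the form* (2.1), *driven by the same $M$, and functions $K_i\in L^2(P)$. Let $S_N^i$ be the corresponding sums* (1.1). *If every sequence satisfies* (C2), *then $(N^{-1/2}S_N^i)_i$ is asymptotically normal with covariances $\lim_NN^{-1}ES_N^iS_N^{i'}$. If every sequence satisfies* (C1), *then $(N^{-1/2}S^i_{\lfloor Nt\rfloor})_i$ converges weakly, in the uniform norm, to a Brownian motion with these covariances.*

**Proof.** We approximate each sum separately. Let $K'$ be bounded and Lipschitz. Under (C2), Lemma 5.4 gives

$$ES_N(K-K')^2\le CN\|K-K'\|^2_{L^2(P)}.$$

Under (C1), Theorem 2.1 gives

$$E\max_{n\le N}|S_n(K-K')|\le C\sqrt N\|K-K'\|_{L^2(P)}.$$

So we may suppose that $K$ is bounded and Lipschitz.

Let $\xi^R_n$ have the kernel $f(w,n)1_{\{|n|\le R\}}$. We regard $F_n=K(\xi_n)-K(\xi_n^R)$ as a function of the marked Poisson process in (3.1). Adding a jump $(x,w,j)$ with mark $g$ changes $F_n$ by a random variable whose $L^2$ norm has the form $d_R(x,g,w,n-j)$, by stationarity. We have

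$$d_R(x,g,w,n)\le C\min(1,|gxf(w,n)|),$$

and $d_R\to0$ pointwise as $R\to\infty$. Integrals below are with respect to $m\otimes\gamma_{0,1}\otimes\mu$.

The Poincaré inequality $\operatorname{Var}F\le E\int(D_zF)^2\nu(dz)$ for Poisson processes [12], Minkowski's inequality and Young's inequality give

$$\operatorname{Var}\Big(\sum_{n\le N}F_n\Big)\le N\int\Big(\sum_{n\in\mathbb Z}d_R(x,g,w,n)\Big)^2.$$

By the Cauchy–Schwarz inequality in $(x,g)$, the integral of the dominating function is at most $C\sum_n[\xi_0,\xi_n]_2$. Under (C2), the last integral therefore tends to zero as $R\to\infty$.

Under (C1), apply Lemma 5.3 to $\sum_nF_ne_n$ and split the sum according to ranks. Lévy's inequality and the Cauchy–Schwarz inequality give

$$E\max_{t\le N}\Big|\sum_{n\le t}(F_n-EF_n)\Big|\le C\sqrt N\sum_{k\ge1}\delta_{k,R}.$$

Here $\delta_{k,R}^2$ is the integral of $d_R^2$ at the $k$th time in the ordering of $|f(w,\cdot)|$. We have $\delta_{k,R}\le C\sqrt{q_k}$ and $\delta_{k,R}\to0$, so the series tends to zero as $R\to\infty$.

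The approximating sequences are jointly stationary, bounded and finitely dependent. They satisfy the invariance principle [3]. All the errors above are uniform in $N$, so the covariances converge as well. Theorem 4.2 of [3] completes the proof. □

**Proof of Theorem 2.2.** We may center the members of $\mathcal F$. Let $\mathcal F_\delta$ be the set of differences $K-L$, with $K,L$ in the countable subclass and $\|K-L\|_{L^2(P)}<\delta$. By the standard characterization of Donsker classes and symmetrization [26, Section 2.3], $\mathcal F$ is totally bounded in $L^2(P)$, $\Lambda(\mathcal F_\delta)<\infty$, and

$$\lim_{\delta\to0}\limsup_{n\to\infty}n^{-1/2}\mathcal R_n(\mathcal F_\delta)=0.$$

The second bound in (2.4) and separability give

$$\lim_{\delta\to0}\limsup_{N\to\infty}N^{-1/2}E\max_{n\le N}\ \sup_{K,L\in\mathcal F,\ \|K-L\|_{L^2(P)}<\delta}|S_n(K)-S_n(L)|=0.$$

Apply Proposition 6.1 to a finite $\delta$-net of $\mathcal F$. Together with the last display, this gives asymptotic equicontinuity on $[0,1]\times\mathcal F$. Proposition 6.1 also gives the convergence of finite-dimensional distributions. The theorem follows from [26, Section 1.5]. Lemma 5.4 and (2.2) give the series for the covariance and its absolute convergence. □

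**Proof of Theorem 2.3.** *Step 1: A uniform bound.* We claim that there is a constant $C$ such that

$$\mathbb P\big(\|S_N\|_{\mathcal G}>C\sqrt N\,\Lambda(\mathcal G)\big)\le\tfrac18\tag{6.1}$$

for all $N$ and all finite classes $\mathcal G$ of bounded even functions.

If not, there are such classes $\mathcal G_j$ and integers $N_j$ with

$$\Lambda(\mathcal G_j)=2^{-j},\qquad \mathbb P\big(\|S_{N_j}\|_{\mathcal G_j}>2^j\sqrt{N_j}\big)>\tfrac18.$$

By symmetrization, the normalized i.i.d. empirical process has expected supremum at most $2^{1-J}$ over $\bigcup_{j>J}\mathcal G_j$, for every sample size. So $\bigcup_j\mathcal G_j$ is $P$-Donsker, after a change on a null set that makes its envelope finite. This contradicts (T).

*Step 2: Passing to extremes.* By Rosiński [20], $\{\xi_n\}$ is the sum of a mixed moving average and an independent sequence generated by a conservative flow. Let $f$ be the kernel of the first part, and let $\vartheta=\sum_n\int|f(w,n)|^\alpha d\mu\le1$.

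Fix $\lambda>0$, and define $t_N$ by $N\,\mathbb P(|\xi_0|>t_N)=\lambda$. The maxima of the conservative part are $o(N^{1/\alpha})$ in probability [22]. By Resnick and Samorodnitsky [19, Theorem 3.1] (see also [21, Section 3]),

$$\sum_{n=1}^N\delta_{\xi_n/t_N}\ \xrightarrow{d}\ \sum_{(x,w)\in\Pi_\lambda}\ \sum_{n\in\mathbb Z}\delta_{xf(w,n)}$$

vaguely away from the origin. Here $\Pi_\lambda$ is a Poisson process with intensity $\lambda\bar\nu$.

Let $K$ be even, bounded and a.e. continuous, with compact support in $\mathbb R\setminus\{0\}$. Suppose that it takes values in a finite-dimensional space whose norm is the maximum of finitely many linear forms. We may then identify $K$ with a finite class. Put

$$\bar K(x,w)=\sum_nK(xf(w,n)),\qquad \Lambda_*(K)=\sup_{s>0}s^{-1/2}E\Big\|\sum_x\epsilon_xK(x)\Big\|,$$

where the last sum is over a Poisson process with intensity $s\bar m$.

For large $N$, the law of $\xi_0/t_N$ is at most $C\lambda N^{-1}\bar m$. Poissonizing as in Lemma 5.2 gives $\Lambda(K(\cdot/t_N))\le C\sqrt{\lambda/N}\,\Lambda_*(K)$. Apply (6.1) to $K(\cdot/t_N)$ and let $N\to\infty$. We obtain

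$$\mathbb P\Big(\Big\|\sum_{\Pi_\lambda}\bar K-\lambda\int K\,d\bar m\Big\|>C\sqrt\lambda\,\Lambda_*(K)\Big)\le\tfrac18,\tag{6.2}$$

where $C$ does not depend on $K$ or $\lambda$. Subtracting an independent copy and changing $C$, we also get

$$\mathbb P\Big(\Big\|\sum_{z\in\Pi_\lambda}\epsilon_z\bar K(z)\Big\|>C\sqrt\lambda\,\Lambda_*(K)\Big)\le\tfrac14.\tag{6.3}$$

*Step 3: Proof of* (i). For real $K$, we have $\Lambda_*(K)\le\|K\|_{L^2(\bar m)}$ and $\int\bar K\,d\bar\nu=\vartheta\int K\,d\bar m$. Take $K=1_{\{1<|x|<2\}}$ in (6.2) and let $\lambda\to\infty$. The law of large numbers forces $\vartheta=1$, so the conservative part vanishes.

By Lévy's inequality, (6.3) remains true, with $\frac12$ in place of $\frac14$, if the sum is restricted to $\{|\bar K|\le j\}$. Let $\lambda\to\infty$, use the classical CLT, and then let $j\to\infty$. This gives

$$\|\bar K\|_{L^2(\bar\nu)}\le C\|K\|_{L^2(\bar m)}.$$

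For $K(x)=|x|^{\alpha/2}1_{\{1<|x|<e^R\}}$, the last inequality reads

$$\sum_{n,n'}\int_W|f(w,n)f(w,n')|^{\alpha/2}\Big(1-\frac1R\Big|\log\Big|\frac{f(w,n)}{f(w,n')}\Big|\Big|\Big)_+\mu(dw)\le C^2,$$

where terms with a vanishing factor are zero. Letting $R\to\infty$ gives (C2).

*Step 4: Proof of* (ii). Fix $J\ge1$. Divide $[1,2)$ into $J^2$ intervals of equal $\bar m$-measure. Let $K(x)$ be the $i$th basis vector of $\mathbb R^{J^2}$ if $|x|$ lies in the $i$th interval, and zero if $|x|\notin[1,2)$. Use the norm

$$\|u\|=\sum_{i\le J}u_i^*\,i^{-1/2},$$

where $u^*$ is the decreasing rearrangement of $|u|$.

We first show that $\Lambda_*(K)\le5$. Let $u$ be the signed sum over a Poisson process with intensity $s\bar m$. Its coordinates are symmetrized Poisson variables with variance $a\le s/J^2$. The coordinates with $|u_i|=1$ contribute at most twice the square root of the number of points in $\{1\le|x|<2\}$, hence at most $2\sqrt s$ in mean. For the others,

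$$E\,u_i^41_{\{|u_i|\ge2\}}\le\tfrac43E(u_i^4-u_i^2)=4a^2.$$

So they contribute at most $2\sqrt J\,(4J^2a^2)^{1/4}\le2\sqrt{2s}$ in mean. This proves the bound.

Let $\mathcal C_0(x,w)=\#\{n:1\le|xf(w,n)|<2\}$. It is $\bar\nu$-integrable, so only finitely many points of $\Pi_\lambda$ have $\mathcal C_0\ge1$. By the assumption on $f$, all the values $|xf(w,n)|$ counted by $\mathcal C_0(x,w)$ are equal. Thus $\bar K(x,w)$ is $\mathcal C_0(x,w)$ times one basis vector. These common values are a.s. different for different points, so the basis vectors are different once $J$ is large.

Let $N_k$ be the number of points of $\Pi_\lambda$ with $\mathcal C_0\ge k$. For large $J$, the norm in (6.3) then equals

$$\sum_{k\ge1}\sum_{i\le N_k}i^{-1/2}\ \ge\ \sum_{k\ge1}\sqrt{N_k}.$$

Letting $J\to\infty$ gives $\mathbb P(\sum_k\sqrt{N_k}>5C\sqrt\lambda)\le\frac14$. Letting $\lambda\to\infty$ gives

$$\|\mathcal C_0\|_{2,1}=\sum_k\bar\nu(\mathcal C_0\ge k)^{1/2}<\infty.$$

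Finally, $\mathcal C(x,w)=\sum_{j\ge0}\mathcal C_0(2^{-j}x,w)$. By scaling and the triangle inequality,

$$\Gamma=\|\mathcal C\|_{2,1}\le\sum_{j\ge0}2^{-j\alpha/2}\|\mathcal C_0\|_{2,1}<\infty.\qquad\square$$

## 7. Asymptotic normality of wavelet-based estimators

Let $\alpha\in(0,2)$, $H\in(0,1)$ and $\kappa=H-1/\alpha$. Suppose that $\kappa>-1$ and $\kappa\ne0$. For $(b_+,b_-)\ne(0,0)$, put $\phi(x)=b_+x_+^\kappa+b_-x_-^\kappa$. Linear fractional stable motion is the process

$$X(t)=\int_{\mathbb R}\big(\phi(t-u)-\phi(-u)\big)M(du).$$

The case $b_-=0$ is the one-sided motion studied in [17].

Let $\psi$ now denote a bounded, compactly supported wavelet with exactly $Q\ge1$ vanishing moments. As in [17], (7.5), the wavelet coefficients of $X$ are

$$d_{j,n}=2^{j(\kappa+1/2)}\int_{\mathbb R}h(n-2^{-j}u)\,M(du),\qquad h(u)=\int_{\mathbb R}\phi(s+u)\psi(s)\,ds.$$

The variables $\log_2|d_{j,n}|-j(H+\frac12)$ all have the same law $P_0$. Let $P_{j,N}$ be their empirical law over $1\le n\le2^{-j}N$.

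Let $T$ be a location functional, that is, a functional of laws that increases by $c$ when the law is shifted by $c$. Choose weights with $\sum_{j=1}^Jw_j=0$ and $\sum_{j=1}^Jjw_j=1$, and set

$$\widehat H_T=\sum_{j=1}^Jw_j\,T\big(\text{empirical law of }\log_2|d_{j,n}|,\ 1\le n\le2^{-j}N\big)-\frac12.$$

When $T$ is the mean, this is the estimator of [17]. Estimators based on quantiles and trimmed means were studied for Gaussian processes by Coeurjolly [6].

**Theorem 7.1.** *Suppose that $Q-H>1/\alpha$, and let $\mathcal F$ be a separable $P_0$-Donsker class. Then*

$$\big(\sqrt N(P_{j,N}-P_0)\big)_{j=1}^J$$

*converges weakly in $\ell^\infty(\mathcal F)^J$ to a centered Gaussian limit. If $T$ is Hadamard differentiable at $P_0$ as a map on $\ell^\infty(\mathcal F)$, tangentially to the functions that are uniformly continuous for $\operatorname{Var}_{P_0}^{1/2}$, then $\sqrt N(\widehat H_T-H)$ converges to a centered normal law.*

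*If $Q-H\le1/\alpha$, the first assertion fails for some countable $P_0$-Donsker class.*

**Proof.** The function $h$ is bounded, because $\kappa>-1$. By Taylor's formula,

$$|h(u)|=(c_\pm+o(1))|u|^{\kappa-Q}\qquad\text{as }u\to\pm\infty,$$

with $c_\pm>0$ whenever $b_\pm\ne0$. By (2.2), condition (C1) holds for $\{d_{j,n}\}_n$ if $(Q-\kappa)\alpha/2>1$, that is, if $Q-H>1/\alpha$. Otherwise (C2) fails. In that case the last assertion follows from the proof of Theorem 2.3, whose classes consist of even functions.

Suppose that $Q-H>1/\alpha$. Theorem 2.2 gives tightness and equicontinuity at each octave $j$. For $1\le r\le2^{J-j}$, the sequences $\{d_{j,2^{J-j}n+r}\}_n$ are moving averages with respect to one random measure, and each satisfies (C1). Up to a bounded number of boundary terms, the sums at all octaves are sums along these sequences. Proposition 6.1 therefore gives the joint convergence of finite-dimensional distributions.

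Finally,

$$\widehat H_T-H=\sum_{j=1}^Jw_j\big(T(P_{j,N})-T(P_0)\big),$$

and the functional delta method [26, Section 3.9] completes the proof. □

**Remark 7.1.** The theorem covers the mean, the quantiles and the trimmed means. For the mean, [17] assumes one-sided motion, $\alpha>1$ and $Q-H>1/(\alpha(\alpha-1))$. The threshold $1/\alpha$ is known from the limit theory for individual functions of higher-order increments [1]. Theorem 7.1 shows that the same threshold serves for every Donsker class.
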